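# Sensitive dependence of long-time statistics in two-dimensional Kolmogorov flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Ultra-chaos means that small disturbances change the statistics of a chaotic system as well as its trajectory. Qin, Xu and Liao observed such sensitivity numerically in Kolmogorov flow with forcing wavenumber 16 and Re = 2000, for disturbances of size $10^{-10}$ and times up to 300. We prove statistical sensitivity for the same equation and parameters, with arbitrarily small disturbances and infinite-time averages. A fluid started from rest becomes laminar. For every $\delta\ne0$, each of the initial stream functions $\delta\cos8x$, $\delta\cos9x$, $\delta\cos10x$ gives less than half of the laminar mean dissipation, and their mean spectra are pairwise different. The bounds hold for all $Re\ge1280$. For every forcing wavenumber $n\ge2$ and large $Re$, we also prove a dichotomy in a wide family of symmetry classes: a solution either becomes laminar, which happens for a negligible set of data, or loses a fraction of the laminar dissipation that is bounded below independently of $Re$. Arbitrarily small disturbances of one state then select about $0.456\,n^2$ different statistical regimes.*

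**Keywords** Kolmogorov flow, ultra-chaos, long-time averages, spatial symmetry

## 1 Introduction

Numerical evidence that Navier–Stokes trajectories are sensitive to their initial data goes back at least to Deissler [1]. Cadiot [2] recently gave a computer-assisted proof of chaos in a symmetry class of two-dimensional (2D) Kolmogorov flow, at forcing wavenumber 4 and viscosity near 0.038.

Sensitivity of statistics was named ultra-chaos by Liao & Qin [3]. Qin, Xu and Liao [4] computed three Kolmogorov flows whose initial data differ by $O(10^{-10})$, and found different symmetries and statistics. Liao & Qin [5] reached disturbances of size $10^{-40}$. Liao [6] studied the preservation of symmetry, and both [5] and [6] conjecture that the solutions stay distinct as the disturbance tends to zero. A computation cannot settle this limit, or exclude that the differences are long transients.

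Classical theory does not settle it either. The laminar flow is unstable (Meshalkin & Sinai [7]) and secondary flows exist (Yudovich [8]). A disturbed solution could nevertheless return to the laminar flow, or spend almost all its time nearby. Bounds valid for all solutions, such as those of Alexakis & Doering [9], cannot lie below the laminar value.

In §3 we prove that the statistics jump by an amount independent of both the disturbance size and the Reynolds number. To our knowledge this is the first such theorem for Kolmogorov flow. Our undisturbed states differ from those in [4], and §4 describes what remains open.

The proof uses three earlier ideas. The balance between energy and enstrophy is that of Marchioro [10], Constantin, Foias and Manley [11], and Tran & Shepherd [12]. Our logarithmic functionals are in the spirit of average Lyapunov functions [13]. The indefinite inner product in §3.4 was used by Latushkin, Li and Stanislavova [14], and Lemma 5 is a version of the known eigenvalue counts [15, 16]. The new step is to bound a disturbance, in time mean, relative to its own excess of energy over enstrophy. This bound does not deteriorate for small disturbances or small viscosity.

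## 2 Mathematical model of Kolmogorov flow

As in [4], the stream function is $2\pi$-periodic in $x$ and $y$ and solves
$$
\partial_t\Delta\psi+J(\psi,\Delta\psi)-\frac1{Re}\Delta^2\psi+n\cos ny=0,\qquad J(f,g)=f_xg_y-f_yg_x, \tag{1}
$$
where $n=n_K\ge2$. Initial data are real, mean-zero functions in $H^2$, and $\omega=\Delta\psi$. The laminar solution, its energy dissipation rate and its Reynolds number are
$$
\psi_L=\frac{Re}{n^3}\cos ny,\qquad D_L=\frac{Re}{2n^2},\qquad R=\frac{Re^2}{n^3}.
$$
The parameters of [4] give $R\approx977$.

Our model initial conditions are
$$
\psi(x,y,0)=M\cos ny+\delta\cos(px+ry), \tag{2}
$$
with integers $p,r$ and any real $M$. The undisturbed state is rest if $M=0$ and the laminar flow if $M=Re/n^3$.

We use two kinds of spatial symmetry. Both are preserved by (1), by uniqueness of solutions.

**Symmetry $S_p$.** This class consists of the functions with period $2\pi/p$ in $x$ and $2\pi/n$ in $y$ such that
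$$
\psi(x,y)=\psi(-x,-y)=-\psi(\pi/p-x,\;y+\pi/n).
$$
It is spanned by $\cos jpx\cos lny$ with $j+l$ odd and $\sin jpx\sin lny$ with $j+l$ even. It contains (2) when $r=0$.

**Symmetry $X_\Lambda$.** Call a wave vector *low* if $0<|k|<n$. A lattice $\Lambda\subset\mathbb Z^2$ is *admissible* if it contains $(0,n)$ and some low vector, but no low vector of the form $(0,k_2)$. The class $X_\Lambda$ consists of all functions with Fourier support in $\Lambda$. For example, $\Lambda=\mathbb Z\times n\mathbb Z$ gives all data having the same $y$-period as the force.

A subset of a class is *negligible* if it is closed, nowhere dense, and null for every nondegenerate Gaussian measure on that class.

## 3 Statistical sensitivity of Kolmogorov flow

### 3.1 Main results

Let $D$ be the energy dissipation rate, and let $E_<$ and $E_>$ be the kinetic energies in $|k|<n$ and $|k|>n$. The average over $[0,T]$ is $\langle\cdot\rangle_T$. Definitions and the standard facts (F1)–(F4) are in the Appendix.

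**Theorem 1.** *Let $n/2\le p\le5n/8$ and $R\ge400$. There is a negligible set $\mathcal L\subset S_p$ whose solutions converge exponentially to $\psi_L$ in $H^2$. Every other solution in $S_p$ satisfies*
$$
\limsup_{T\to\infty}\langle D\rangle_T<\tfrac12D_L, \tag{3}
$$
$$
\liminf_{T\to\infty}\langle E_<\rangle_T\ge\frac5{32n},\qquad
\liminf_{T\to\infty}\frac{\langle E_<\rangle_T}{\langle E_<+E_>\rangle_T}\ge\frac58. \tag{4}
$$
*The datum (2) with $r=0$ belongs to $\mathcal L$ if and only if $\delta=0$.*

For $n=16$ this covers $p=8,9,10$ and all $Re\ge1280$. In $S_p$ all of $E_<$ is carried by $(\pm p,0)$. So each of the three flows puts at least $5/8$ of its mean energy outside the forcing mode into a mode where the other two have none.

**Theorem 2.** *For every admissible $\Lambda$ there are $c,R_0>0$, depending only on $\Lambda/n$, such that the following holds for $R\ge R_0$. There is a negligible set $\mathcal L\subset X_\Lambda$ whose solutions converge exponentially to $\psi_L$ in $H^2$. Every other solution in $X_\Lambda$ satisfies*
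$$
\limsup_{T\to\infty}\langle D\rangle_T\le(1-c)D_L,\qquad \liminf_{T\to\infty}\langle E_<\rangle_T>0. \tag{5}
$$
*If $(p,r)\in\Lambda$ is low, the datum (2) belongs to $\mathcal L$ if and only if $\delta=0$.*

In both theorems the mean dissipation is therefore discontinuous at every point of $\mathcal L$. A nondegenerate Gaussian disturbance in the class, however small, produces the jump with probability one.

**Corollary 3.** *Fix $n\ge2$ and $M$, and let $Re$ be sufficiently large in terms of $n$. For arbitrary nonzero values of $\delta$, the data (2) with*
$$
p\ge n/2,\qquad -n/2<r\le n/2,\qquad p^2+r^2<n^2
$$
*have pairwise different long-time mean distributions of energy over wave vectors. As $n\to\infty$, the number of pairs $(p,r)$ is $\big(\frac\pi6+\frac{\sqrt3}4-\frac12+o(1)\big)n^2$.*

*Proof.* The lattice $\mathbb Z(p,r)+\mathbb Z(0,n)$ is admissible, and its low vectors have the form $\pm(p,r+jn)$. Different pairs give disjoint sets of low vectors. By (5), each flow has positive mean energy on its own set, where all the others have none. The constant is the area of $\{x\ge\frac12,\ |y|\le\frac12,\ x^2+y^2<1\}$. ∎

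### 3.2 Balance laws and the laminar set

Divide $\psi$ by $Re/n^3$, and use $(nx,ny)$ and $(Re/n)t$ as new variables. Equation (1) becomes
$$
\omega_t+J(\psi,\omega)=\nu\Delta\omega-\nu\cos y,\qquad \nu=1/R. \tag{6}
$$
Low now means $0<|k|<1$, and $D/D_L=2\|\omega\|^2$. Put
$$
m=2(\psi,\cos y),\qquad \phi=\psi-\cos y,\qquad q=\omega+\psi,
$$
$$
G=\|\nabla\psi\|^2-\|\omega\|^2=\sum_k|k|^2(1-|k|^2)|\psi_k|^2,\qquad P=\|\nabla q\|^2.
$$
We use two expressions for the nonlinear term:
$$
J(\psi,\Delta\psi)=\sin y\;q_x+J(\phi,q)=\partial_{xy}(\psi_x^2-\psi_y^2)-(\partial_{xx}-\partial_{yy})(\psi_x\psi_y). \tag{7}
$$

The energy and enstrophy balances are
$$
\tfrac d{dt}\|\nabla\psi\|^2=\nu(m-2\|\omega\|^2),\qquad \tfrac d{dt}\|\omega\|^2=\nu(m-2\|\nabla\omega\|^2).
$$
By Poincaré's inequality, $\|\omega\|$ is bounded in time. Averaging the first balance gives
$$
\langle m\rangle_T=2\langle\|\omega\|^2\rangle_T+o(1),\qquad 2\langle\|\Delta\phi\|^2\rangle_T=1-\langle m\rangle_T+o(1). \tag{8}
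$$
Subtracting the two balances gives
$$
\dot G=2\nu(P-G),\qquad P-G=\sum_k|k|^4(|k|^2-1)|\psi_k|^2. \tag{9}
$$
Thus, once $G$ is positive, it stays positive. Finally, testing (6) with $\Delta\phi=\omega+\cos y$ and using (7) gives
$$
\tfrac12\tfrac d{dt}\|\Delta\phi\|^2+\nu\|\nabla\Delta\phi\|^2=-(J(\phi,q),\cos y)\le C\|\Delta\phi\|\sqrt P. \tag{10}
$$

In either class, **define $\mathcal L$ as the set of data for which $G(t)\le0$ for all $t\ge0$.** The datum (2) with low $(p,r)$ has $G(0)>0$ if $\delta\ne0$, and $G\equiv0$ if $\delta=0$. This proves the last assertion of each theorem.

**Lemma 4.** *For every $\nu>0$, the set $\mathcal L$ is negligible, and its solutions satisfy $\|\Delta\phi(t)\|=O\big((1+\sqrt t)e^{-\nu t}\big)$.*

*Proof.* If $G\le0$ for all time, (9) gives $\int_0^\infty e^{2\nu t}P\,dt\le|G(0)|/(2\nu)$. Also $\|\nabla\Delta\phi\|^2-\|\Delta\phi\|^2=P-G\ge0$. Hence (10) yields
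$$
e^{\nu t}\|\Delta\phi(t)\|\le\|\Delta\phi(0)\|+C\int_0^te^{\nu\tau}\sqrt P\,d\tau,
$$
and the Cauchy–Schwarz inequality gives the rate.

Let $\mathcal T$ be the time-one map, and let $s_0<1$ be the largest $|k|^2$ among the low vectors of the class. Since $G$ and $P$ are quadratic forms in $\phi$, identity (9) also holds for the equation linearized at $\cos y$. Moreover,
$$
P-G+s_0G=\sum_k|k|^2(|k|^2-1)(|k|^2-s_0)|\psi_k|^2\ge0.
$$
A linearized solution with $G(0)>0$ therefore has $G(t)\ge e^{-2\nu s_0t}G(0)$. So the compact operator $d\mathcal T(\cos y)$ has spectral radius at least $e^{-\nu s_0}$.

Choose $\rho\in(e^{-\nu},e^{-\nu s_0})$ that is not the modulus of an eigenvalue. By (F2) and the decay rate, every orbit in $\mathcal L$ enters a $C^1$ manifold of positive codimension. Locally this manifold lies in $\{g=0\}$ for a $C^1$ function $g$ with $dg\ne0$. By (F1), $d\mathcal T^j$ has dense range, so $d(g\circ\mathcal T^j)\ne0$. Thus countably many $C^1$ hypersurfaces cover $\mathcal L$, which is meagre and Gaussian-null by (F4). It is closed by continuous dependence, and hence nowhere dense. ∎

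It remains to treat solutions outside $\mathcal L$. After a shift of time, **we assume $G(t)>0$ for all $t\ge0$.**

### 3.3 Proof of Theorem 1

Put $\alpha=p/n$, $s=\alpha^2\in[\frac14,\frac{25}{64}]$, $\sigma=1-s$ and $\zeta=\sin\alpha x\sin y$. By the description of $S_p$,
$$
\psi=m\cos y+A\cos\alpha x+B\zeta+\chi,
$$
where all modes of $\chi$ have $|k|^2\ge1+4s$. We have $G=G_<-G_>$, with
$$
G_<=\tfrac12s\sigma A^2,\qquad G_>=\sum_{|k|>1}|k|^2(|k|^2-1)|\psi_k|^2.
$$
So $A$ never vanishes. Translating $x$ by $\pi/\alpha$ if necessary, we take $A>0$.

**Step 1: the high modes, relative to $G$.** Define $\eta\ge0$ and $z\ge1$ by
$$
G\eta^2=\sum_{|k|>1}|k|^2(|k|^2-1)(|k|^2-s)|\psi_k|^2,\qquad z^2=G_</G.
$$
By (9), $\frac d{dt}\log\sqrt G=\nu(\eta^2-s)$. Since $G$ is bounded above,
$$
\langle\eta^2\rangle_T\le s+o(1). \tag{11}
$$

Let $\chi_{21}$ and $\chi_{12}$ be the coefficients of $\cos2\alpha x\cos y$ and $\cos\alpha x\cos2y$. Their contributions to $\eta^2$ are
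$$
\eta_{21}^2=s(1+3s)(1+4s)\chi_{21}^2/G,\qquad \eta_{12}^2=(3+s)(4+s)\chi_{12}^2/G.
$$
Put $\eta_*^2=\eta^2-\eta_{21}^2$, and take all square roots nonnegative. The factor $|k|^2-s$ is at least 1 for every high mode. For these two modes it equals $1+3s\ge7/4$ and $4$. Therefore
$$
(z-1)^2\le z^2-1=G_>/G\le\eta^2-\tfrac37\eta_{21}^2-\tfrac34\eta_{12}^2. \tag{12}
$$

**Step 2: the equation for one mode.** Let $h=(\omega,\zeta)=-(1+s)B/4$. If $-\Delta f=\lambda f$, then
$$
J(f,\Delta g)+J(g,\Delta f)=J(f,(\Delta+\lambda)g).
$$
Hence the terms of $J(\psi,\omega)$ containing $B$ have the form $J(\zeta,\cdot)$ and are orthogonal to $\zeta$. After integration by parts, the remaining terms containing $m$ or $A$ contribute to $\dot h$ the amount
$$
\alpha m\big(\sigma A\cos\alpha x+(\Delta+1)\chi,\ \cos\alpha x\sin^2y\big)-\alpha A\big((\Delta+s)\chi,\ \sin^2\alpha x\cos y\big).
$$
Thus
$$
\dot h+\nu(1+s)h=\frac{\alpha\sigma}4mA+\frac\alpha8(3+s)m\chi_{12}-\frac\alpha8(1+3s)A\chi_{21}-(J(\chi,\Delta\chi),\zeta). \tag{13}
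$$

Since $\sigma/2\le\alpha$, we have $\zeta_{xy}^2+\frac14(\zeta_{xx}-\zeta_{yy})^2\le\alpha^2$ pointwise. The last expression in (7), applied to $\chi$, gives
$$
|(J(\chi,\Delta\chi),\zeta)|\le\alpha\|\nabla\chi\|^2\le\alpha\|\Delta\chi\|\,\|\chi\|\le\frac{\|\Delta\chi\|\,\eta\sqrt G}{2\sqrt{(1+3s)(1+4s)}}.
$$
Write the right side of (13) as $I\sqrt{\sigma G/8}$. Term by term,
$$
I\ge m(z+\epsilon)-b_1\,sA\,\eta_{21}-b_2\sqrt2\,\|\Delta\chi\|\,\eta, \tag{14}
$$
where
$$
\epsilon^2=\frac{s(3+s)}{8\sigma(4+s)}\eta_{12}^2\le\frac{\eta_{12}^2}{16},\qquad b_1^2=\frac7{64\sigma s^2},\qquad b_2^2=\frac1{\sigma(1+3s)(1+4s)}.
$$
The coefficient in $\epsilon^2$ increases with $s$ and is below $0.062$ at $s=25/64$. For $b_1$ we used $(1+3s)/(1+4s)\le7/8$.

**Step 3: a functional bounded above.** Put $\ell=\sqrt{(1+s)/(4s)}$ and $F=h/(\ell\sqrt G)$. The contribution of $B\zeta$ to $G_>$ is $h^2/\ell^2$, so $|F|\le z$. Define
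$$
\Phi(F)=\begin{cases}F,&F\le1,\\ 1+\log F,&F\ge1,\end{cases}\qquad W=\Phi'(F),\qquad \mathcal F=\Phi(F)+\log\sqrt G.
$$
Then $0<W\le1$, $WF\le1$ and $1\le Wz\le z$. Also $\mathcal F\le1+\log\sqrt{G_<}$, which is bounded above. Differentiating,
$$
\dot{\mathcal F}=\frac{\sqrt{\sigma/8}}\ell\,WI-\nu(1+s)WF+\nu(1-WF)(\eta^2-s)\ge\frac{\sqrt{\sigma/8}}\ell\,WI-\nu(1+s).
$$
Consequently
$$
\langle WI\rangle_T\le\nu\sqrt{\frac{2(1+s)^3}{s\sigma}}+o(1)\le6\nu+o(1). \tag{15}
$$

**Step 4: the dissipation.** Let $\mu=\limsup\langle m\rangle_T$, and average along a sequence of times realizing it. By (8), $\mu=\limsup\langle D\rangle_T/D_L\ge0$. Define $V\ge0$ by
$$
V^2=(m-\mu)^2+s^2A^2+2\|\Delta\chi\|^2.
$$
Since $V^2\le2\|\omega\|^2-2\mu m+\mu^2$, (8) gives
$$
\langle V^2\rangle_T\le\mu-\mu^2+o(1). \tag{16}
$$

Put $\vartheta=W(z+\epsilon)-1$. Then $\vartheta\ge-\eta_*/4$ and $|\vartheta|\le z-1+\eta_{12}/4$. By (12) and Cauchy–Schwarz,
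$$
\vartheta^2\le\tfrac{13}{12}\big(\eta^2-\tfrac37\eta_{21}^2\big)=\tfrac{13}{21}\eta_{21}^2+\tfrac{13}{12}\eta_*^2.
$$
Multiply (14) by $W$ and write $m(1+\vartheta)=m+\mu\vartheta+(m-\mu)\vartheta$. This gives
$$
WI\ge m-\tfrac14\mu\eta_*-V\Theta,\qquad \Theta^2=\vartheta^2+b_1^2\eta_{21}^2+b_2^2\eta^2.
$$

On our interval, $s/(1+4s)\le25/164$ and $\sigma(1+3s)\ge21/16$, so $sb_2^2<0.117$. Moreover,
$$
\frac{13s}{21}+\frac7{64s\sigma}+0.117<0.86,\qquad \frac{13s}{12}+0.117<0.55.
$$
The first function is convex, with endpoint values below $0.856$ and $0.819$, and the second is increasing. Hence $s\Theta^2\le0.86\eta^2-0.31\eta_*^2$. Since $s/(16\cdot0.31)<0.08$, another use of Cauchy–Schwarz gives
$$
WI\ge m-\sqrt{0.86/s}\;\eta\,\sqrt{V^2+0.08\mu^2}.
$$
Averaging, with (11), (15) and (16), we obtain
$$
\mu\le\sqrt{0.86\,(\mu-0.92\mu^2)}+6\nu.
$$
If $\mu\ge\frac12$ and $\nu\le\frac1{400}$, division by $\mu$ gives $1\le\sqrt{0.86\cdot1.08}+0.03<0.994$, a contradiction. This proves (3).

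**Step 5: the spectrum.** By (9), $\langle P-G\rangle_T\to0$ and $P-G\ge2s[(1+s)E_>-\sigma E_<]$. Since $\sigma/(1+s)\le3/5$,
$$
\langle E_>\rangle_T\le\tfrac35\langle E_<\rangle_T+o(1).
$$
With $w=\psi-m\cos y$, equations (6) and (7) give
$$
\dot m=\nu(1-m)-2(w_xw_y,\cos y)\ge\nu(1-m)-2(E_<+E_>).
$$
As $\mu<\frac12$, it follows that $\liminf\langle E_<+E_>\rangle_T\ge\nu/4$. Together these inequalities give the ratio in (4) and $\liminf\langle E_<\rangle_T\ge5\nu/32$. Returning to the units of (1) multiplies energies by $Re^2/n^4=1/(n\nu)$, which completes the proof. ∎

### 3.4 Proof of Theorem 2

Here constants depend only on $\Gamma=\Lambda/n$. Let $Y$ be the complex $L^2$ space with Fourier support in $\{k\in\Gamma:|k|\ne0,1\}$, and let $Y_0\subset Y$ be the subspace with $0<|k_1|<1$. Define
$$
[f,g]=-\sum_k\frac{f_k\overline{g_k}}{1-|k|^{-2}},\qquad \mathcal R=1+\Delta^{-1},\qquad \mathcal A=-\mathcal R\,\sin y\,\partial_x.
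$$
Then $G=[q,q]$, and (6)–(7) give
$$
q_t=\mathcal Aq-\mathcal RJ(\phi,q)+\nu\Delta q. \tag{17}
$$

The weights in $[\cdot,\cdot]$ and their inverses are bounded. The form has $\kappa$ positive squares on $Y$, where $\kappa$ is the number of low vectors. By admissibility all low modes lie in $Y_0$, so the form has $\kappa$ positive squares there too. The operator $\mathcal A$ is bounded on $Y_0$, and
$$
[\mathcal Af,g]=(\sin y\,f_x,g)=-[f,\mathcal Ag].
$$

**Lemma 5.** *There is a $\kappa$-dimensional $\mathcal A$-invariant subspace $Z\subset Y_0$ of smooth functions on which the form vanishes and all eigenvalues of $\mathcal A$ have negative real part.*

*Proof.* By (F3) there is an invariant subspace $Z$ of dimension $\kappa$ with spectrum in the closed left half-plane. We exclude imaginary eigenvalues by a classical argument for Rayleigh's equation.

Since $\mathcal A$ preserves $k_1$, we may take an eigenfunction $e^{i\beta x}f(y)$ with $\beta\ne0$ and $f(y+2\pi)=e^{i\theta}f(y)$. Suppose its eigenvalue is $-i\beta\gamma$ with $\gamma$ real. Put
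$$
U=\sin y-\gamma,\qquad \varphi=(\partial_y^2-\beta^2)^{-1}(f\sin y)\in H^2_{\rm loc}.
$$
The eigenvalue equation says $\varphi=-Uf$. So $g=U'\varphi-U\varphi'$ satisfies $g'=-\beta^2U\varphi$. Away from the zeros of $U$ this reads
$$
g=U^2f',\qquad g'=\beta^2U^2f.
$$
At a zero $y_0$ of $U$ we have $\varphi(y_0)=0$, because $f\in L^2_{\rm loc}$. Hence $g=O(|y-y_0|)$, and $g\bar f\to0$ along some sequence on each side of $y_0$. Integrate $(g\bar f)'$ between consecutive zeros, or over a period if there are none. The result is $\int U^2(|f'|^2+\beta^2|f|^2)=0$, so $f=0$.

Thus $e^{t\mathcal A}\to0$ on $Z$. This group preserves the form, so the form vanishes on $Z$.

Finally, on the component $k_1=\beta$, the equation $(\mathcal A-\lambda)f=f_1$ reads
$$
(\lambda+i\beta\sin y)f=-f_1-i\beta\Delta^{-1}(f\sin y).
$$
The factor on the left has no zeros when $\operatorname{Re}\lambda<0$. Bootstrapping along each Jordan chain gives smoothness. ∎

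Choose a basis $e_1,\dots,e_\kappa$ of $Z$ and put $a(f)=([f,e_j])_j\in\mathbb C^\kappa$.

Firstly, we claim that
$$
G\le C|a(q)|\,\|q\|. \tag{18}
$$
If $a(f)=0$, then $[f,f]\le0$. Otherwise the form would be nonnegative on the $(\kappa+1)$-dimensional space $Z+\mathbb Cf$. The map $a$ is onto, so we can write $q=f+g$ with $a(f)=0$ and $\|g\|\le C|a(q)|$. Then $[q,q]\le2\operatorname{Re}[q,g]-[g,g]$, and (18) follows because $|a(q)|\le C\|q\|$.

Secondly, pair (17) with the $e_j$. The vector $a=a(q(t))$ satisfies
$$
\dot a=Ha+b,\qquad b_j=(J(\phi,q),e_j)+\nu[q,\Delta e_j],\qquad |b|\le C(\|\Delta\phi\|+\nu)\sqrt P.
$$
The eigenvalues of the matrix $H$ are the negatives of the conjugates of those of $\mathcal A|_Z$, so they have positive real part. Choose the Hermitian norm on $\mathbb C^\kappa$ so that $\operatorname{Re}(Ha,a)\ge\lambda_0|a|^2$ with $\lambda_0>0$.

Now put $\xi=\sqrt{P/G}$ and $N=\sqrt G+|a|$. By (9),
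$$
\langle\xi^2\rangle_T=1+\frac1{2\nu T}\log\frac{G(T)}{G(0)}\le1+o(1),\qquad \frac d{dt}\sqrt G\ge-\nu\sqrt G.
$$
By (18) and Poincaré's inequality, $a\ne0$ and $\sqrt G/|a|\le C\xi$. Therefore
$$
\frac d{dt}\log N\ge\frac{\lambda_0}{1+C\xi}-\nu-C(\|\Delta\phi\|+\nu)\xi.
$$
Since $N$ is bounded above, averaging with the Jensen and Cauchy–Schwarz inequalities gives
$$
C\liminf_{T\to\infty}\langle\|\Delta\phi\|^2\rangle_T^{1/2}\ge\frac{\lambda_0}{1+C}-(1+C)\nu. \tag{19}
$$
For $\nu\le\lambda_0/[2(1+C)^2]$, the right side is at least $\lambda_0/[2(1+C)]$. By (8), this proves the first part of (5), with $c$ independent of $\nu$ and of the solution.

Suppose finally that $\langle E_<\rangle_T\to0$ along a sequence. Since $0<G\le2E_<$, (9) gives $\langle P\rangle_T\to0$ along it. Then (10) gives $\langle\|\Delta\phi\|^2\rangle_T\to0$, contradicting (19). ∎

## 4 Concluding remarks and discussions

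For the equation and parameters of [4], arbitrarily small disturbances with different symmetries lead to permanently different statistics. By the balances of §3.2, the reduction factors in (3) and (5) also apply to the mean enstrophy dissipation and to the $\sin ny$ component of the mean velocity profile.

The effect appears after a time logarithmic in the disturbance. For the data (2) in Theorem 1 with $0<|\delta|\le\frac12$, we have $h(0)=0$ and $G(0)$ proportional to $\delta^2$. The errors in (8), (11) and (15) are then $O(T^{-1}\log(1/|\delta|))$. Step 4 applies along any sequence of pairs $(\delta,T)$ on which this quantity tends to zero. Hence $\langle D\rangle_T<D_L/2$ for all $T\ge C(n,Re,M)\log(1/|\delta|)$.

The proof of Theorem 2 does not require $\Gamma$ to be rational. Taking $\Gamma=\alpha\mathbb Z\times\mathbb Z$ covers the classical problem of [7] on $[0,2\pi/\alpha]\times[0,2\pi]$, for every $0<\alpha<1$ and **with no symmetry imposed on the data**. At large Reynolds number, almost every solution of that problem stays below the laminar mean dissipation by a fixed fraction. The range of $\alpha$ is sharp: for $\alpha\ge1$ we always have $G\le0$, and every solution becomes laminar, as in [10].

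Three questions remain open.

1. The undisturbed data here have laminar statistics. The particular data of [4] generate the low shear mode $(0,8)$ and are not covered.
2. On the square, our disturbances keep a symmetry, as those in [4] do. Without one, $G>0$ does not prevent a return to laminar flow, as the datum $\psi_L+\delta\cos y$ in (1) shows.
3. Our bounds hold whether the disturbed flows are steady, periodic or chaotic. We do not prove that they are chaotic.

## Appendix: Definitions and standard facts

The inner product $(f,g)$ is the spatial mean of $f\bar g$, so $\|f\|^2=\sum_k|f_k|^2$. We put
$$
\langle f\rangle_T=\frac1T\int_0^Tf\,dt,\qquad D=\frac{\|\omega\|^2}{Re},\qquad E_<=\frac12\sum_{|k|<n}|k|^2|\psi_k|^2,\qquad E_>=\frac12\sum_{|k|>n}|k|^2|\psi_k|^2.
$$
In the variables of (6), the threshold $n$ becomes 1.

**(F1)** Equation (1) is globally well posed for $\psi(0)\in H^2$. Solutions belong to $L^2(0,T;H^3)$ and are smooth for $t>0$. The time-$t$ map is $C^1$ and has compact derivative [17, 18]. This derivative has dense range, by backward uniqueness for the adjoint equation [18, §7.3; 19]. The same holds in each symmetry class, since the linearized evolution commutes with the orthogonal projection onto the class.

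**(F2)** *Strong stable manifold theorem* [20, §6]. Let a $C^1$ map of a Hilbert space have a fixed point at which its derivative is compact and has no eigenvalue of modulus $\rho\in(0,1)$. Then there is a local $C^1$ manifold that eventually contains every orbit converging to the fixed point at rate $o(\rho^j)$. Its codimension is the number of eigenvalues of modulus greater than $\rho$, counted with multiplicity.

**(F3)** *Pontryagin's theorem* [21]. Let a Hermitian form on a complex Hilbert space be given by a bounded, boundedly invertible operator and have $\kappa<\infty$ positive squares. A bounded operator that is skew for this form has a $\kappa$-dimensional invariant subspace on which the form is nonnegative and the spectrum lies in the closed left half-plane.

**(F4)** A $C^1$ hypersurface in a separable Hilbert space is meagre and is null for every nondegenerate Gaussian measure. Indeed, Cameron–Martin directions are dense, so locally the hypersurface meets each line in one such direction at most once. The conditional measures on those lines have no atoms.
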